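\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Conf}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}

\title{Generic nondegeneracy of critical formations\\ for rigid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We settle, in every dimension $d\geq2$, the question of whether the distance-based potential of a rigid graph must be an equivariant Morse function for generic target distances. In the plane, the answer is yes on the space of collision-free formations. This holds for every rigid graph and a large class of potentials, and it characterizes rigidity. The proof rests on a dimension bound for first-order deformations of configurations of lines in three-space. Neither restriction can be removed: we construct minimally rigid graphs with continua of noncongruent equilibria for an open set of realizable targets, both in the plane, where two nonadjacent agents coincide, and in every dimension $d\geq3$, where no agents coincide.
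\end{abstract}

\section{Introduction}

A standard way to steer $n$ agents in $\R^d$ into a prescribed shape is to choose a rigid graph $G=([n],E)$, assign a target squared distance $\delta_{ij}$ to each edge, and follow the negative gradient of a potential such as
\begin{equation}\label{eq:quartic}
V_\delta(x)=\sum_{ij\in E}\big(\|x_i-x_j\|^2-\delta_{ij}\big)^2,
\end{equation}
see \cite{KBF}. Functions of this kind are also the energies of spring networks and the objectives of multidimensional scaling with missing data. They usually have many critical points besides the desired shape, and the global behavior of the gradient flow depends on all of them.

Since $V_\delta$ is invariant under rigid motions, the best one can hope for is that it is an \emph{equivariant Morse function}, i.e., that at each critical point the Hessian is singular only in the directions of rigid motions. Morse-theoretic counts of equilibria \cite{HA} and global convergence arguments \cite{CBB} depend on this property. This leads to the following problem: \emph{if $G$ is rigid, is $V_\delta$ an equivariant Morse function for generic $\delta$?} Sard's Theorem alone does not decide it. Varying $\delta$ perturbs the gradient only within the row space of the rigidity matrix, and this matrix drops rank at many critical points, for instance at the collinear ones.

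\begin{example*}
Let $G$ consist of four triangles $abi$, $i=1,\dots,4$, glued along the edge $ab$. It is minimally rigid in the plane. Take $\delta_{ia}=1$, $\delta_{ib}=3$, and $\delta_{ab}=2$. Every formation with
\[
x_a=x_b=0,\qquad \|x_i\|^2=\frac{\delta_{ia}+\delta_{ib}}{2},\qquad \sum_{i=1}^4(\delta_{ib}-\delta_{ia})\,x_i=0
\]
is a critical point of \eqref{eq:quartic}. The last equation asks four vectors of given lengths to close up into a quadrilateral. Hence there is a one-parameter family of noncongruent critical points, and it survives every small change of $\delta$.
\end{example*}

Our main result is that, in the plane, collisions are the only source of such behavior. It applies to the \emph{admissible} potentials introduced in Section~\ref{sec:background}, which include \eqref{eq:quartic}, Hookean springs, and potentials with a barrier between adjacent agents.

\begin{theorem*}[\ref{thm:main}, \ref{cor:finite}]
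A graph is rigid in the plane if and only if, for almost every $\delta$, all collision-free critical points of $V_\delta$ are nondegenerate modulo rigid motions. For a rigid graph and a semialgebraic potential, these critical points form finitely many congruence classes for all $\delta$ outside a proper algebraic set.
\end{theorem*}

If $G$ has redundant edges, a generic $\delta$ does not come from a planar shape. For targets that do, we obtain the same conclusion by giving the edges generic weights.

\begin{theorem*}[\ref{thm:realizable}]
For every graph that is rigid in the plane, almost every target shape, and almost every choice of positive edge weights, all collision-free critical points are nondegenerate modulo rigid motions.
\end{theorem*}

Both theorems are proved in Section~\ref{sec:plane} by bounding the dimension of a correspondence of formations, infinitesimal flexes, and stresses. We do not classify the formations at which the rigidity matrix drops rank. Instead, we pass from the cokernel of a Jacobian matrix to its kernel. This replaces stresses by first-order deformations of configurations of lines, which Section~\ref{sec:lines} counts one vertex at a time.

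Section~\ref{sec:continua} shows that the hypotheses are needed.

\begin{theorem*}[\ref{thm:planar_continuum}, \ref{thm:spatial_continuum}]
For every $d\geq2$, there is a graph that is minimally rigid in $\R^d$ and on which every admissible potential has a continuum of noncongruent critical points for a nonempty open set of realizable targets. For $d=2$, adjacent agents are distinct in these formations. For $d\geq3$, all agents are distinct.
\end{theorem*}

\subsection{Related work}

Anderson and Helmke \cite{AH} established the generic Morse property for formations on a line and counted the critical points. In dimensions two and three, they used equivariant Morse theory to bound the number of critical formations from below \cite{HA}; see \cite{SHA} for open problems on these equilibria. The closest earlier result known to us is due to Chen \cite{Chen}, who proved a generic equivariant Morse property in the plane for triangulated Laman graphs with interactions that keep adjacent agents apart. Chen, Belabbas, and Ba\c{s}ar \cite{CBB} studied global stabilization for the same class. These graphs are built by repeatedly attaching a triangle along an edge. To our knowledge, no such result was available for general rigid graphs.

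The translation of planar distance problems into incidences of lines in space goes back to Elekes and Sharir \cite{ES}. Raz \cite{Raz} showed that the configurations of $n$ distinct lines that meet according to a minimally rigid graph form a variety of dimension $2n+3$. This upper bound is the case of Proposition~\ref{prop:jets} in which all orders equal~$1$. That case would suffice for finiteness, whereas nondegeneracy requires the first-order version proved here. The induction uses the classical reduction of Henneberg and Laman \cite{Laman,TW}. The use of dimensions of jet spaces to control singularities is familiar from work of Musta\c{t}\u{a} \cite{Mustata}, and the transversality condition in Definition~\ref{def:singular} is a relative of the strong Arnold property \cite{CdV}. We need no results from these last two sources.

\section{Background and Preliminaries}\label{sec:background}

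Throughout, $G=([n],E)$ is a simple graph with $n\geq2$ vertices and $m$ edges. All dimensions are real. We use standard facts about semialgebraic sets \cite{BCR}. In particular, such a set is a finite union of smooth manifolds, and if all fibers of a surjective semialgebraic map $A\to B$ have dimension at most (at least) $c$, then $\dim A$ is at most (at least) $\dim B+c$.

\subsection{Rigidity and stresses}

A \emph{formation} is a point $x=(x_1,\dots,x_n)\in(\R^d)^n$. It is \emph{collision-free} if the $x_i$ are pairwise distinct, and $\Conf$ denotes the set of collision-free formations in the plane. For $e=ij$, put $s_e(x)=\|x_i-x_j\|^2$, and let $s(x)=(s_e(x))_{e\in E}$. The \emph{rigidity matrix} $R(x)$ and the \emph{stress operator} $\Omega_\omega$ of a vector $\omega\in\R^E$ act on $v\in(\R^d)^n$ by
\[
(R(x)v)_{ij}=(x_i-x_j)\cdot(v_i-v_j),\qquad (\Omega_\omega v)_i=\sum_{j:\,ij\in E}\omega_{ij}(v_i-v_j).
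\]
Note that $R(x)v=R(v)x$ and $R(x)^T\omega=\Omega_\omega x$. The space of \emph{trivial motions} is
\[
T(x)=\{(Ax_i+b)_{i\in[n]}\mid A^T=-A,\ b\in\R^d\}\subseteq\ker R(x).
\]
It has dimension $3$ for $x\in\Conf$.

\begin{definition}
A set of edges is \emph{independent} if the corresponding rows of $R(x)$ are linearly independent for generic $x$. The graph $G$ is \emph{rigid} if $\ker R(x)=T(x)$ for generic $x$, and \emph{minimally rigid} if it is rigid and $E$ is independent.
\end{definition}

In the plane, an independent set has at most $2n-3$ edges, and $G$ is rigid exactly when it has an independent set of this size. Moreover, each row of the generic rigidity matrix of $K_4$ is a combination of the other five. In any dimension $d$, adding a vertex of degree $d$ preserves both rigidity and independence. See, e.g., \cite{TW}.

\begin{lemma}[\cite{Laman,TW}]\label{lem:henneberg}
Let $H$ be a graph that is independent in the plane, and let $i$ be a vertex of degree $3$. Then some pair $e$ of neighbors of $i$ is not an edge of $H$ and has the property that $H-i+e$ is independent.
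\end{lemma}
\begin{proof}
Otherwise, the rows of all three pairs of neighbors lie in the span of the rows of $H-i$. By the relation in $K_4$, the row of one edge at $i$ then lies in the span of the other rows of $H$, a contradiction.
\end{proof}

\subsection{Formation potentials}

\begin{definition}\label{def:admissible}
Let $f_e(s,\delta)$, $e\in E$, be smooth functions on $(0,\infty)^2$ and put $g_e=\partial f_e/\partial s$. The potential
\[
V_\delta(x)=\sum_{e\in E}f_e(s_e(x),\delta_e),\qquad \delta\in(0,\infty)^E,
\]
is \emph{admissible} if $g_e(s,s)=0$ and $\partial g_e/\partial\delta<0$ everywhere. A target $\delta$ is \emph{realizable} if $\delta=s(p)$ for some formation $p$ in $\R^d$.
\end{definition}

Admissibility implies that $g_e(s,\delta)=0$ only if $s=\delta$, and that $\partial g_e/\partial s>0$ at such points.

\begin{example}
Positive multiples of $(s-\delta)^2$, $(\sqrt s-\sqrt\delta)^2$, and $(s-\delta)^2/s$ satisfy these conditions. The first gives \eqref{eq:quartic}, the second is a Hookean spring, and the third prevents adjacent agents from meeting.
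\end{example}

More generally, let $V(x)=\Psi(s(x))$ with $\Psi$ smooth, and put $\omega=\nabla\Psi(s(x))$. The chain rule gives
\begin{equation}\label{eq:hessian}
\nabla V(x)=2\,\Omega_\omega x,\qquad \nabla^2V(x)=2\,\Omega_\omega+4\,R(x)^T\,\nabla^2\Psi(s(x))\,R(x).
\end{equation}
If $\Omega_\omega x=0$, then $\Omega_\omega$ vanishes on $T(x)$, and hence so does the Hessian.

\begin{definition}
A critical point $x$ of $V$ is \emph{nondegenerate} if $\ker\nabla^2V(x)=T(x)$.
\end{definition}

In the plane, we remove the symmetry with the slice
\[
M=\{x\in\Conf\mid x_1=0,\ x_2\in(0,\infty)\times\{0\}\}.
\]
It is open in a linear space $L$ of dimension $2n-3$. The action map $SE(2)\times M\to\Conf$ is a diffeomorphism, so $(\R^2)^n=L\oplus T(x)$ for $x\in M$. Thus a point of $M$ is critical for $V$ exactly when it is critical for $V|_M$, and it is nondegenerate exactly when the Hessian of $V|_M$ is invertible there.

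\section{First-order incidences of lines}\label{sec:lines}

Equip $\R^4=\R^2\times\R^2$ with the quadratic form $q(x,v)=x\cdot v$. If $y_i=(x_i,v_i)$, then $(R(x)v)_{ij}=q(y_i-y_j)$. One may view $y_i$ as the line $\{(x_i+zv_i^\perp,z)\mid z\in\R\}$ in $\R^3$, where $v_i^\perp$ is $v_i$ rotated by a right angle. Then $q(y_i-y_j)=0$ says that the two lines are coplanar.

\begin{definition}
A \emph{jet} is a pair $(y,y')\in\R^4\times\R^4$, and $y$ is its \emph{base point}. The \emph{contact order} $\ord(i,j)\in\{0,1,2\}$ of two jets $(y_i,y_i')$ and $(y_j,y_j')$ is the largest $\mu\leq2$ such that $t^\mu$ divides the polynomial $q\big(y_i-y_j+t(y_i'-y_j')\big)$. For a graph $H$ on $[n]$ with orders $\mu_e\in\{1,2\}$ assigned to its edges, the \emph{contact correspondence} is
\[
J(H,\mu)=\left\{(y_i,y_i')_{i\in[n]}\in\R^{8n}\ \middle|\ \begin{array}{l}y_1,\dots,y_n\text{ are pairwise distinct},\\ \ord(i,j)\geq\mu_{ij}\text{ for every edge }ij\text{ of }H\end{array}\right\}.
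\]
\end{definition}

\begin{proposition}\label{prop:jets}
If $H$ is independent in the plane, then $\dim J(H,\mu)\leq 8n-\sum_e\mu_e$.
\end{proposition}

We prove this at the end of the section, after treating the addition of a single jet. Let $b$ be the symmetric bilinear form with $b(y,y)=q(y)$. On $\R^6=\R\times\R^4\times\R$, define the nondegenerate form
\[
\langle(\alpha,y,\beta),(\tilde\alpha,\tilde y,\tilde\beta)\rangle=\alpha\tilde\beta+\tilde\alpha\beta-2b(y,\tilde y).
\]
The \emph{lift} of a jet $(y,y')$ is the pair $\ell=(1,y,q(y))$, $\ell'=(0,y',2b(y,y'))$. It satisfies $\langle\ell,\ell\rangle=\langle\ell,\ell'\rangle=0$, and
\[
q\big(y_i-y_j+t(y_i'-y_j')\big)=\langle\ell_i,\ell_j\rangle+t\big(\langle\ell_i,\ell_j'\rangle+\langle\ell_i',\ell_j\rangle\big)+O(t^2).
\]
The map $y\mapsto[\ell]\in\mathbb{P}^5$ is injective. For fixed $y$, the map $y'\mapsto\ell'$ identifies $\R^4$ with the nondegenerate space $\ell^\perp/\R\ell$.

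\begin{lemma}\label{lem:conic}
Let $W\subseteq\R^6$ be a three-dimensional subspace on which $\langle\cdot,\cdot\rangle$ has rank at least $2$. Then the points $y$ with $\ell\in W^\perp$ form a set of dimension at most $1$, and at most one of them has $\ell\in W$.
\end{lemma}
\begin{proof}
The space $W\cap W^\perp$ has dimension at most $1$, which proves the second claim. It is also the radical of the three-dimensional space $W^\perp$. Hence $\langle\ell,\ell\rangle=0$ is a nontrivial equation on the projective plane $\mathbb{P}(W^\perp)$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Fix $r\leq3$ jets with distinct base points $y_1,\dots,y_r$, and orders $\mu_1,\dots,\mu_r\in\{1,2\}$. Put $\tau=0$ if $r\leq2$, and let $\tau$ be the least of the three pairwise contact orders if $r=3$. Let $F\subseteq\R^8$ be the set of jets $(y,y')$ with $y\notin\{y_1,\dots,y_r\}$ that have contact order at least $\mu_j$ with the $j^{\rm th}$ jet for every $j$. Then
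\[
\codim F\geq\mu_1+\dots+\mu_r-\tau.
\]
\end{lemma}
\begin{proof}
Let $(a_j,a_j')$ be the lifts of the fixed jets. Put $W=\spn(a_1,\dots,a_r)$ and $S=\{j\mid\mu_j=2\}$, so that $\sum_j\mu_j=r+|S|$. The contact conditions say that $\ell\in W^\perp$ and
\begin{equation}\label{eq:linear}
\langle a_j,\ell'\rangle=-\langle a_j',\ell\rangle\quad\text{for }j\in S.
\end{equation}
For fixed $y$ with $\ell\in W^\perp$, this is an affine linear system for $y'$. Its rank is the dimension of the image of $W_S=\spn(a_j\mid j\in S)$ in $\ell^\perp/\R\ell$. This equals $\dim W_S$ if $\ell\notin W_S$, and $\dim W_S-1$ otherwise. In each case below, we add this rank to the codimension in $\R^4$ of the relevant set of base points.

\smallskip\noindent\emph{Case 1: $r\leq1$.} There is nothing to prove for $r=0$. For $r=1$, the base point lies on a quadric, and $\ell\notin W$ because $y\neq y_1$. Hence $\codim F\geq1+|S|$.

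\smallskip\noindent\emph{Case 2: $r=2$.} Here $\dim W=2$. The form cannot vanish identically on the four-dimensional space $W^\perp$, so the base points form a set of dimension at most $2$. The part of $F$ with $\ell\notin W$ therefore has codimension at least $2+|S|$. The base points with $\ell\in W$ form a set of dimension at most $1$, so the remaining part has codimension at least $3+(|S|-1)$.

\smallskip\noindent\emph{Case 3: $r=3$ and $\tau=0$.} The Gram matrix of $a_1,a_2,a_3$ is nonzero with zero diagonal, so it has rank at least $2$. The three vectors are also independent. Indeed, no two are proportional, and a relation $a_3=c_1a_1+c_2a_2$ with $c_1c_2\neq0$ would give $0=\langle a_3,a_3\rangle=2c_1c_2\langle a_1,a_2\rangle$, forcing the Gram matrix to vanish. Lemma~\ref{lem:conic} now shows that the parts of $F$ with $\ell\notin W$ and $\ell\in W$ have codimension at least $3+|S|$ and $4+(|S|-1)$, respectively.

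\smallskip\noindent\emph{Case 4: $r=3$ and $\tau\geq1$.} If $\mu_j\leq\tau$ for some $j$, discard the $j^{\rm th}$ condition and apply Case~2. Otherwise $\tau=1$ and $\mu_1=\mu_2=\mu_3=2$, and we must show that $\codim F\geq5$. In this situation $W\subseteq W^\perp$, and the symmetric matrix $\gamma$ with entries
\[
\gamma_{jk}=\langle a_j,a_k'\rangle+\langle a_j',a_k\rangle
\]
is nonzero with zero diagonal.

Suppose first that $\dim W=3$. Then $W^\perp=W$, so $\ell=\sum_jc_ja_j$ and \eqref{eq:linear} has rank $2$. Multiplying its equations by $c_j$ and adding them gives
\[
0=\langle\ell,\ell'\rangle=-\tfrac12\,c^T\gamma c.
\]
This is a nontrivial equation on the plane $\mathbb{P}(W)$. The base points thus form a set of dimension at most $1$, and $\codim F\geq3+2$.

Suppose next that $\dim W=2$. There is a relation $\sum_jc_ja_j=0$ with every $c_j\neq0$. Put $N=\sum_jc_ja_j'$. Then \eqref{eq:linear} implies $\langle N,\ell\rangle=0$. Moreover, $\langle N,a_k\rangle=(\gamma c)_k$. If $\gamma c$ were zero, any two of the three numbers $c_jc_k\gamma_{jk}$, $j<k$, would add up to zero, and hence $\gamma=0$. So $\langle N,a_k\rangle\neq0$ for some $k$. It follows that $W'=W+\R N$ is three-dimensional and, as $a_k$ is isotropic, that the form has rank at least $2$ on it. Apply Lemma~\ref{lem:conic} to $W'$. The base points form a set of dimension at most $1$, and \eqref{eq:linear} has rank $2$ at all but at most one of them, where it has rank $1$. The two parts of $F$ have codimension at least $3+2$ and $4+1$.
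\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jets}]
We use induction on the number of vertices, the case of one vertex being trivial. Since $H$ has at most $2n-3$ edges, it has a vertex $i$ of degree $r\leq3$. Let $\sigma_1$ be the sum of the orders of the edges at $i$, and let $\sigma_0$ be the sum of the other orders. Partition $J(H,\mu)$ according to the number $\tau$ that Lemma~\ref{lem:fiber} assigns to the jets of the neighbors of $i$, and project each part by forgetting the $i^{\rm th}$ jet. The fibers have dimension at most $8-\sigma_1+\tau$.

If $\tau=0$, the image lies in $J(H-i,\mu)$. If $\tau\geq1$, then $r=3$ and \emph{every} pair of neighbors of $i$ has contact order at least $\tau$. In particular, this holds for the pair $e$ of Lemma~\ref{lem:henneberg}, so the image lies in $J(H-i+e,\mu)$ with $\mu_e=\tau$. In both cases, the image has dimension at most $8(n-1)-\sigma_0-\tau$ by induction. Adding the two bounds gives $8n-\sigma_0-\sigma_1$.
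\end{proof}

\section{Critical formations in the plane}\label{sec:plane}

In this section, $d=2$. Our aim is the following.

\begin{theorem}\label{thm:main}
Let $V_\delta$ be an admissible potential on $G$. Then $G$ is rigid in the plane if and only if, for almost every $\delta\in(0,\infty)^E$, every collision-free critical point of $V_\delta$ is nondegenerate.
\end{theorem}

We first isolate the locus where Sard's Theorem gives no information and show that it is too small to be met for generic $\delta$.

\subsection{The singular correspondence}

\begin{definition}\label{def:singular}
For $x\in\Conf$ and $\omega\in\R^E$, let $K(x,\omega)=\ker R(x)\cap\ker\Omega_\omega$. The \emph{singular correspondence} of $G$ is
\[
\Sigma=\{(x,\omega)\in\Conf\times\R^E\mid\Omega_\omega x=0,\ \dim K(x,\omega)\geq4\}.
\]
\end{definition}

This set is semialgebraic, closed in $\Conf\times\R^E$, and invariant under rigid motions of $x$. If $\Omega_\omega x=0$ and $(x,\omega)\notin\Sigma$, then $K(x,\omega)=T(x)$.

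\begin{proposition}\label{prop:singular}
If $G$ is rigid in the plane, then $\dim\Sigma\leq m+2$.
\end{proposition}
\begin{proof}
Let $X\subseteq\R^{4n}$ be the set of $y=(x,v)$ such that $R(x)v=0$ and the points $y_i=(x_i,v_i)$ are pairwise distinct. Let $A(y)$ be the $m\times4n$ Jacobian matrix of the map $(x,v)\mapsto R(x)v$, so that
\[
A(y)(x',v')=R(v)x'+R(x)v',\qquad A(y)^T\omega=(\Omega_\omega v,\ \Omega_\omega x).
\]
Write $X_\rho$ for the subset of $X$ on which $A(y)$ has rank $\rho$.

Choose an independent spanning subgraph $H$ of $G$ with $2n-3$ edges, and give each of its edges the order $2$. The set $\{(y,y')\mid y\in X,\ A(y)y'=0\}$ is contained in $J(H,\mu)$. By Proposition~\ref{prop:jets}, its dimension is at most $8n-2(2n-3)=4n+6$. Its fibers over $X_\rho$ have dimension $4n-\rho$, and therefore
\[
\dim X_\rho\leq\rho+6.
\]
The fibers of $Z=\{(y,\omega)\mid y\in X,\ A(y)^T\omega=0\}$ over $X_\rho$ have dimension $m-\rho$. Hence $\dim Z\leq m+6$.

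Finally, $Z$ contains every triple $(x,v,\omega)$ with $(x,\omega)\in\Sigma$ and $v\in K(x,\omega)$. These triples project onto $\Sigma$ with fibers of dimension at least $4$, so $\dim\Sigma\leq m+2$.
\end{proof}

\begin{example}
The bound is attained for a triangle. If $x\in\Conf$ is collinear, then $\ker R(x)$ has dimension $4$, so $(x,0)\in\Sigma$. Such formations form a set of dimension $5=m+2$.
\end{example}

\subsection{Generic targets}

\begin{proposition}\label{prop:transversality}
Let $G$ be rigid in the plane, let $Q\subseteq\R^N$ be open, and let $\Psi(s,\xi)$ be smooth on $(0,\infty)^E\times Q$. Put $V_\xi(x)=\Psi(s(x),\xi)$ and $\omega(x,\xi)=\nabla_s\Psi(s(x),\xi)$. For almost every $\xi\in Q$, every critical point $x\in\Conf$ of $V_\xi$ at which $\partial\omega/\partial\xi$ has rank $m$ is nondegenerate.
\end{proposition}
\begin{proof}
By invariance, it suffices to consider $x\in M$. Let $U\subseteq M\times Q$ be the open set on which $\partial\omega/\partial\xi$ has rank $m$. Then
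\[
\Theta:U\to M\times\R^E,\qquad(x,\xi)\mapsto(x,\omega(x,\xi))
\]
is a submersion. By Proposition~\ref{prop:singular} and invariance, $\Sigma_M=\Sigma\cap(M\times\R^E)$ has dimension at most $m-1$, hence codimension at least $2n-2$ in $M\times\R^E$. Thus $\Theta^{-1}(\Sigma_M)$ is a finite union of manifolds of dimension at most $N-1$, and its projection to $Q$ has measure zero.

On the open set $U'=U\setminus\Theta^{-1}(\Sigma_M)$, let $\Phi(x,\xi)\in L$ be the gradient of $V_\xi|_M$ at $x$. We claim that $0$ is a regular value of $\Phi$. Suppose that $\Phi(x,\xi)=0$ and that $v\in L$ is orthogonal to the image of the derivative of $\Phi$ at this point. Since $v\cdot\Phi=2\,(R(x)v)\cdot\omega$, differentiating in $\xi$ shows that $R(x)v=0$. Differentiating in $x$ shows that $\nabla^2V_\xi(x)v$ is orthogonal to $L$. It is also orthogonal to $T(x)$, because the Hessian is symmetric and vanishes on $T(x)$. So it is zero, and \eqref{eq:hessian} gives $\Omega_\omega v=0$. Hence $v\in K(x,\omega)=T(x)$, and $v=0$ as claimed.

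By Sard's Theorem, almost every $\xi$ is a regular value of the projection $\Phi^{-1}(0)\to Q$. For such $\xi$, the Hessian of $V_\xi|_M$ is invertible at every critical point $x$ with $(x,\xi)\in U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is rigid, apply Proposition~\ref{prop:transversality} with $\xi=\delta$. The matrix $\partial\omega/\partial\delta$ is diagonal with negative diagonal entries, so the rank condition always holds.

If $G$ is not rigid, choose $p\in\Conf$ at which $R(p)$ has its maximal rank $r<2n-3$. Near $p$, the map $s$ is a submersion onto an $r$-dimensional submanifold $Y\subseteq\R^E$. For $\delta=s(p)$, the restriction of $\sum_ef_e(s_e,\delta_e)$ to $Y$ has a critical point at $s(p)$ with positive definite Hessian. This critical point persists for all nearby $\delta$. Its preimage near $p$ is a manifold of collision-free critical points of $V_\delta$ of dimension $2n-r>3$, and these are degenerate.
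\end{proof}

\begin{corollary}\label{cor:finite}
Let $G$ be rigid in the plane, and let $V_\delta$ be admissible with every $f_e$ semialgebraic. For all $\delta$ outside a proper algebraic subset of $\R^E$, the collision-free critical points are nondegenerate and form finitely many congruence classes. For the potential \eqref{eq:quartic}, there are at most $3^{2n-3}$ classes.
\end{corollary}
\begin{proof}
The exceptional set in Theorem~\ref{thm:main} is semialgebraic and has measure zero, so it lies in a proper algebraic set. For all other $\delta$, the critical points in $M$ form a discrete semialgebraic set, which is finite. For \eqref{eq:quartic}, they are nonsingular solutions of $2n-3$ cubic equations on $L$, and B\'ezout's Theorem gives the bound.
\end{proof}

\subsection{Realizable targets}

\begin{theorem}\label{thm:realizable}
Let $G$ be rigid in the plane, and let the functions $f_e$ define an admissible potential. For almost every $(p,\kappa)\in\Conf\times(0,\infty)^E$, every collision-free critical point of
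\[
V(x)=\sum_{e\in E}\kappa_e\,f_e\big(s_e(x),s_e(p)\big)
\]
is nondegenerate.
\end{theorem}
\begin{proof}
Restrict $p$ to the open set of full measure on which every independent edge set indexes linearly independent rows of $R(p)$. Call $\{e\in E\mid s_e(x)=s_e(p)\}$ the \emph{type} of $x$. As there are finitely many types, we may fix one, say $E_0$. Let $B$ be a maximal independent subset of $E_0$ and put $E'=(E\setminus E_0)\cup B$. The graph $([n],E')$ is rigid. Let $V'$ be the part of $V$ indexed by $E'$. The omitted terms have zero gradient at formations of type $E_0$, so $V$ and $V'$ have the same critical points of this type.

Apply Proposition~\ref{prop:transversality} to $V'$ with $\xi=(p,\kappa|_{E'})$, so that $\omega_e=\kappa_eg_e(s_e(x),s_e(p))$. The rank condition holds at every formation of type $E_0$. Indeed, for $e\notin E_0$, the derivative $\partial\omega/\partial\kappa_e$ is a nonzero multiple of the $e^{\rm th}$ coordinate vector. For $e\in B$, the gradients of $\omega_e$ with respect to $p$ are nonzero multiples of independent rows of $R(p)$. Hence, for almost every $\xi$, the critical points of $V'|_M$ of type $E_0$ are nondegenerate. In particular, there are at most countably many of them.

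Fix such a $\xi$. At each of these points, the Hessian determinant of $V|_M$ is a polynomial in the remaining weights $\kappa_e$, $e\in E_0\setminus B$. Its constant term is the Hessian determinant of $V'|_M$, which is nonzero. So almost every choice of the remaining weights avoids the zeros of all these polynomials. The set of $(p,\kappa)$ with a degenerate critical point of type $E_0$ is the projection of a locally closed set, hence $\sigma$-compact and measurable. By Fubini's Theorem, it has measure zero.
\end{proof}

\section{Continua of critical formations}\label{sec:continua}

Fix an admissible potential. Both constructions below use a family of formations whose squared edge lengths depend on only some of the parameters, denoted $z$, through an immersion $z\mapsto\sigma(z)\in(0,\infty)^E$. Define the \emph{reduced potential}
\[
W_\delta(z)=\sum_{e\in E}f_e(\sigma_e(z),\delta_e).
\]
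We use two consequences of Definition~\ref{def:admissible} and the Implicit Function Theorem.
\begin{itemize}
\item[(i)] For $(z,\omega)$ near $(z^*,0)$, there is a unique $\delta$ near $\sigma(z^*)$ with $g_e(\sigma_e(z),\delta_e)=\omega_e$ for all $e$, and it depends smoothly on $(z,\omega)$. Thus small stresses can be prescribed by choosing the target.
\item[(ii)] The Hessian of $W_\delta$ is positive definite for $(z,\delta)$ near $(z^*,\sigma(z^*))$. Thus a critical point $z_0$ of $W_{\delta_0}$ in this neighborhood extends to a smooth family $z(\delta)$ of critical points for $\delta$ near $\delta_0$.
\end{itemize}
We write $\omega_e(\delta)=g_e(\sigma_e(z(\delta)),\delta_e)$.

\subsection{Collisions in the plane}

\begin{theorem}\label{thm:planar_continuum}
Let $G$ have vertices $a,b,1,\dots,5$, edges $ia$ and $ib$ for $i=1,\dots,5$, and the edge $45$. Then $G$ is minimally rigid in the plane. For a nonempty open set of realizable targets, $V_\delta$ has uncountably many pairwise noncongruent critical points in which $x_a=x_b$ is the only collision.
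\end{theorem}
\begin{proof}
The graph arises from the triangle $a45$ by adding the vertices $b,1,2,3$ in turn, each with degree $2$, so it is minimally rigid. Let $u(\theta)=(\cos\theta,\sin\theta)$ and consider the formations
\[
x_a=x_b=0,\qquad x_i=\rho_i\,u(\theta_i),\qquad\theta_5=\theta_4+\psi.
\]
Their edge lengths depend only on $z=(\rho_1,\dots,\rho_5,\psi)$, through a map that is an immersion at $z^*=(1,\dots,1,2\pi/3)$. A point near $z^*$ is critical for $W_\delta$ exactly when $\omega_{45}=0$ and $\omega_{ia}+\omega_{ib}=0$ for all $i$. In that case, the equation $\Omega_\omega x=0$ holds at the vertices $1,\dots,5$, and at both $a$ and $b$ it reduces to
\begin{equation}\label{eq:polygon}
\sum_{i=1}^5\omega_{ia}\,\rho_i\,u(\theta_i)=0.
\end{equation}

For small $\eta>0$, use (i) to choose $\delta_0$ such that $\omega_{ia}=\eta$, $\omega_{ib}=-\eta$, and $\omega_{45}=0$ at $z^*$. Then $z^*$ is critical for $W_{\delta_0}$, and the left side of \eqref{eq:polygon} is
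\[
\eta\,\big(u(\theta_1)+u(\theta_2)+u(\theta_3)+u(\theta_4+\pi/3)\big).
\]
This vanishes when the four angles shown are $0,\pi/2,\pi,3\pi/2$. At that point it is a submersion in $(\theta_1,\dots,\theta_4)$, and $x_1,\dots,x_5$ are distinct. By (ii), for every $\delta$ near $\delta_0$, equation \eqref{eq:polygon} with $z=z(\delta)$ and $\omega=\omega(\delta)$ therefore defines a two-dimensional manifold of critical points of $V_\delta$ with no further collisions. Congruent members differ by an element of $O(2)$, whose orbits are one-dimensional. Hence there are uncountably many congruence classes.

For $\eta=0$, the target asks the triangles $a45$ and $b45$ to have side lengths $1,1,\sqrt3$. Placing $a$ and $b$ on opposite sides of the edge $45$ puts them at distance $1$, and the triangles $abi$, $i\leq3$, are then equilateral. All these triangles are nondegenerate, so every nearby target is realizable.
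\end{proof}

\subsection{Higher dimensions}

For $k\geq3$, let $G_k$ consist of a complete graph on \emph{base} vertices $1,\dots,k$ and of $4(k-2)$ \emph{apexes}, each joined to all base vertices and to nothing else. This graph is $k$-connected. It is rigid in $\R^d$ for $k\geq d$ and minimally rigid for $k=d$. For example, $G_3$ consists of four tetrahedra glued along a common face.

\begin{theorem}\label{thm:spatial_continuum}
Let $k\geq d\geq3$ and $G=G_k$. For a nonempty open set of targets, $V_\delta$ has uncountably many pairwise noncongruent collision-free critical points in $\R^d$. If $k=d$, this open set can be chosen to consist of realizable targets.
\end{theorem}
\begin{proof}
Write $\R^d=\R\times\R^{d-1}$. Place the base vertices $a$ and the apexes $i$ at
\[
x_a=(t_a,0),\qquad x_i=(u_i,\rho_ih_i),\qquad\text{where }t_1=0,\ \rho_i>0,\ h_i\in S^{d-2}.
\]
The edge lengths depend only on $z=(t_2,\dots,t_k,u,\rho)$. This dependence is an immersion when the $t_a$ are distinct, as one sees from the edges $1a$, $i1$, and $i2$. Suppose that $z$ is critical for $W_\delta$. The derivatives in $\rho_i$ and $u_i$ give
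\begin{equation}\label{eq:dependence}
\sum_a\omega_{ia}=0,\qquad\sum_a\omega_{ia}t_a=0,
\end{equation}
which is the equation $\Omega_\omega x=0$ at the apex $i$. The derivatives in $t$, together with translation invariance, give the first component of this equation at every base vertex. It remains to satisfy
\begin{equation}\label{eq:transverse}
\sum_i\omega_{ia}\,\rho_i\,h_i=0
\end{equation}
for every $a$. By \eqref{eq:dependence} and $t_1\neq t_2$, the equations for $a=3,\dots,k$ imply the other two.

We now choose the target. Label the apexes by pairs $i=(c,j)$ with $3\leq c\leq k$ and $1\leq j\leq4$. Let $z^*$ be given by $t_a^*=a-1$, $u_{(c,j)}=c$, and $\rho_i=1$. For small $\varepsilon>0$, put $\delta_{ab}=(a-b)^2+\varepsilon$ on the base edges. Applying (ii) to the base alone gives a critical point $t(\varepsilon)$ of its reduced potential, smooth in $\varepsilon$, with $t(0)=t^*$. Let $z_0$ be obtained from $z^*$ by replacing $t^*$ with $t(\varepsilon)$. Let $\alpha^c\in\R^k$ be the unique vector supported on $\{1,2,c\}$ with
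\[
\alpha^c_c=1,\qquad\sum_a\alpha^c_a=\sum_a\alpha^c_a\,t_a(\varepsilon)=0.
\]
For small $\eta>0$, use (i) to choose the targets of the remaining edges so that, at $z_0$,
\[
\omega_{(c,j)a}=\eta\,\lambda_j\,\alpha^c_a,\qquad(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(1,1,-1,-1).
\]
Call the resulting target $\delta_0$. Equations \eqref{eq:dependence} hold. Since $\sum_j\lambda_j=0$ and $u_{(c,j)}$ does not depend on $j$, the apex edges contribute nothing to the derivatives in $t$. Hence $z_0$ is critical for $W_{\delta_0}$.

At $\delta_0$, the equations \eqref{eq:transverse} for $a=3,\dots,k$ read
\[
h_{(a,1)}+h_{(a,2)}-h_{(a,3)}-h_{(a,4)}=0.
\]
They are solved by $(h_{(a,1)},\dots,h_{(a,4)})=(e_1,-e_1,e_2,-e_2)$, where $e_1,e_2$ are the first two coordinate vectors of $\R^{d-1}$. The resulting formation is collision-free. The system is a submersion at this solution, since the tangent spaces $e_1^\perp$ and $e_2^\perp$ span $\R^{d-1}$. By (ii), for every $\delta$ near $\delta_0$, we obtain a manifold of collision-free critical points of dimension
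\[
4(k-2)(d-2)-(k-2)(d-1)=(k-2)(3d-7).
\]
A congruence between two of them fixes the first axis pointwise and so lies in $O(d-1)$. For $k\geq d\geq3$,
\[
(k-2)(3d-7)>\tfrac12(d-1)(d-2)=\dim O(d-1).
\]
Thus there are uncountably many congruence classes.

Finally, let $k=d$. For an apex $i$, consider the $d\times d$ matrix $\Gamma$ with entries $\Gamma_{ab}=(\delta_{ia}+\delta_{ib}-\delta_{ab})/2$, where $\delta_{aa}=0$. If it is positive definite, the targets on the base and $i$ are the squared edge lengths of a $d$-simplex. If this holds for every apex, the simplices can be glued along the base, and $\delta$ is realizable. For $\eta=0$, the matrix $\Gamma=\Gamma(\varepsilon)$ is smooth in $\varepsilon$, and
\[
\Gamma(0)_{ab}=(u_i-t_a^*)(u_i-t_b^*)+1.
\]
So $\Gamma(0)$ is positive semidefinite with kernel $\{\alpha\mid\sum_a\alpha_a=\sum_a\alpha_at_a^*=0\}$. For $\alpha$ in this kernel,
\[
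\alpha^T\Gamma(\varepsilon)\,\alpha=-\frac12\sum_{a,b}\alpha_a\alpha_b\,\delta_{ab}=\frac{\varepsilon}{2}\,\|\alpha\|^2.
\]
Hence $\Gamma'(0)$ is positive definite on $\ker\Gamma(0)$, and $\Gamma(\varepsilon)$ is positive definite for small $\varepsilon>0$. Fix such an $\varepsilon$ first. Positive definiteness then persists for small $\eta$ and all $\delta$ near $\delta_0$.
\end{proof}

\section{Conclusion}

For collision-free formations, rigidity implies the generic equivariant Morse property in the plane, and it does not do so in any higher dimension. Our arguments leave the following refinements open.

\medskip\noindent\textbf{Which graphs admit continua.} In both constructions of Section~\ref{sec:continua}, deleting a few vertices leaves many components. We do not know whether some toughness condition excludes continua for generic targets, either in dimension three or in the plane when collisions are allowed.

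\medskip\noindent\textbf{Stable equilibria.} We have made no claim that the formations in Section~\ref{sec:continua} are stable. It remains possible that, for a rigid graph and generic targets, every local minimum is nondegenerate in every dimension.

\medskip\noindent\textbf{Fixed weights.} For minimally rigid graphs, Theorem~\ref{thm:main} covers almost every realizable target with any fixed weights. For graphs with redundant edges, Theorem~\ref{thm:realizable} uses generic weights. Does a generic target shape suffice when all weights are equal?

\end{document}
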